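\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}

\begin{document}
\title[The eta invariant and Einstein fillings]{The eta invariant and Einstein fillings of hyperbolic three-manifolds}
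\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 58J28, 57K32}

\begin{abstract}
We study oriented conformally compact Einstein four-manifolds $X$ whose conformal infinity is a closed hyperbolic three-manifold $M$. We prove that every closed oriented hyperbolic three-manifold has finite covers $M$ of arbitrarily large degree for which all such $X$, of any topology, have renormalized volume at least $c\vol(M)$, with a fixed $c>0$. All of them therefore satisfy the Hitchin--Thorpe inequality $2\chi(X)\ge 3|\sign(X)+\eta(M)|$, with a gap proportional to $\vol(M)$. No self-duality is assumed. For these covers the Fuchsian filling of two copies of $M$ has smaller action than every disconnected filling. We also prove that the renormalized volume is nonnegative whenever the boundary is incompressible, and that it then vanishes only for Fuchsian manifolds.
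\end{abstract}

\maketitle

\section{Introduction}

The index theorem of Atiyah, Patodi and Singer \cite{aps} expresses the signature of a four-manifold with boundary through a curvature integral and the $\eta$-invariant. If the metric is not a product near the boundary there is also a transgression term, cf.\ Gilkey \cite{gil}. Hitchin \cite{hit} observed that this term vanishes for conformally compact Einstein metrics. He deduced that the sign of $\eta$ obstructs filling a conformal three-sphere by a \emph{self-dual} Einstein metric on the ball. Long and Reid \cite{lr} used the integrality of $\eta$ to obstruct \emph{hyperbolic} fillings of hyperbolic three-manifolds. Braverman and Maschler \cite{bm} proved an equivariant version of the non-product formula, and raised the question of drawing further obstructions of this kind from it.

For a general Einstein filling $X$ of $M$, Anderson \cite{an2} combined the signature and Gauss--Bonnet formulas into the inequality
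\begin{equation}\label{E:anderson}
 2\chi(X)-3\,|\sign(X)+\eta(M)|\ \ge\ \frac{3}{2\pi^2}\,V(X),
\end{equation}
where $V(X)$ is the renormalized volume. Since $V(X)$ depends on the unknown metric and can be negative, \eqref{E:anderson} is not by itself an obstruction. Much is known about fillings when the boundary has positive Yamabe constant. There are then the obstructions of Witten--Yau \cite{wy} and, in higher dimensions, Gursky--Han \cite{gh}. On the three-sphere a filling always exists, by work of Loren \cite{lor} and Mazurowski--Wang--Yao--Zhou \cite{mwyz} which builds on \cite{an3,cg}. These results do not apply to hyperbolic boundaries.

One dimension lower, Einstein fillings have constant curvature. Their renormalized volume is nonnegative when the boundary is incompressible, cf.\ Bridgeman--Brock--Bromberg \cite{bbb}. On the other hand, the AdS/CFT correspondence suggests that the filling of $M\sqcup\overline M$ of least renormalized volume should be disconnected. The connected Fuchsian filling, the wormhole of Maldacena and Maoz \cite{mm}, has $V=0$. So one is led to expect that $M$ always has a filling with $V<0$. For surfaces this is a conjecture attributed to Maldacena, cf.\ \cite{vp,cgs}.

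We obtain three results in dimension four, for a hyperbolic conformal infinity $M$ of volume $|M|$. All fillings are oriented. First, if $M$ is incompressible in $X$, then $V(X)\ge0$, so that
\[
 2\chi(X)\ \ge\ 3\,|\sign(X)+\eta(M)|,
\]
with equality only for Fuchsian manifolds, cf.\ Theorem~\ref{T:incompressible}. Second, with no assumption on $X$, we have $V(X)\ge-\eps|M|$ as soon as the injectivity radius of $M$ is large in terms of $\eps$, cf.\ Theorem~\ref{T:large}. Third, and this is the main result, \emph{every closed oriented hyperbolic three-manifold has finite covers $M_j$, with $|M_j|\to\infty$, such that every Einstein filling $X$ of $M_j$ satisfies}
\[
 V(X)\ \ge\ c\,|M_j|,
\]
\emph{where $c>0$ depends neither on $j$ nor on $X$}, cf.\ Theorem~\ref{T:main}. For these covers \eqref{E:anderson} is a purely topological restriction on all Einstein fillings, and the four-dimensional form of the above expectation is false. We do not decide whether the $M_j$ have any filling, nor Anderson's question \cite{an3} whether every conformal class on the three-sphere can be filled on the ball.

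The volume is estimated in Section~\ref{S:volume}, by sweeping $X$ with stable hypersurfaces of prescribed mean curvature. The Einstein equation relates the speed of the sweep to the Yamabe constant of the hypersurface, and Perelman's theorem then bounds the speed from below. We use Gromov's $\mu$-bubbles \cite{gro}, and we differentiate their energy as Bray \cite{bray} differentiates the isoperimetric profile. The Yamabe invariant has been used to bound the \emph{area} of a hypersurface by Cai--Galloway \cite{cag} and Chen--Jin \cite{cj}. For volume bounds on three-manifolds derived from Perelman's work see \cite{ast,mcc}.

The argument requires the hypersurfaces to map to $M$ with degree one, which is not guaranteed when $M$ is compressible. In Section~\ref{S:unfolding} we therefore replace $X$ by an incomplete manifold, locally isometric to $X$, which does map to $M$. This uses a collar whose size is independent of the filling, constructed in Section~\ref{S:collar}. In Section~\ref{S:small} we show that a filling with small $V$ looks Fuchsian at most points, and so induces an approximate orientation-reversing symmetry of $M$. Covers with no such symmetry are constructed in the appendix.

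\section{The signature formula and the renormalized volume}\label{S:prelim}

This section fixes notation and collects the basic identities. Throughout, $(M,h)$ is a closed oriented hyperbolic three-manifold, possibly disconnected. We write $|\cdot|$ for three-dimensional volume and $\vol$ for four-dimensional volume. The Laplacian $\Delta$ is nonpositive.

\subsection{Fillings}

\begin{Definition}
A \emph{filling} of $M$ is the interior $X$ of a compact connected oriented manifold with oriented boundary $M$, together with a metric $g$ such that $\Ric=-3g$ and, for some defining function $\rho$, the metric $\rho^2g$ extends smoothly to the boundary and induces $h$ there. It is \emph{Fuchsian} if it is a quotient of $\HH^4$ by a group which acts cocompactly on an invariant hyperplane.
\end{Definition}

\subsection{The normal geodesic flow}

Let $\rho$ be the geodesic defining function of $h$ and set $r=\log(2/\rho)$. By the Fefferman--Graham expansion \cite{gra}, near infinity
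\[
 g=dr^2+\cosh^2r\,\big(h+O(e^{-3r})\big),\qquad |W|=O(e^{-3r}),
\]
where $W$ is the Weyl tensor. We extend $r$ inwards by $r=T-d(\cdot,\{r=T\})$, for $T$ large. For $x\in M$ let $t\mapsto\Phi(x,t)$, $t\in\RR$, be the complete geodesic given by $(x,r)=(x,t)$ for large $t$. Then $r$ is $1$-Lipschitz and $r(\Phi(x,t))\ge t$. Every $p\in X$ equals $\Phi(x,r(p))$ for some $x$, and we make a measurable choice $x=\Pi(p)$.

Between infinity and the first focal point we have $\Phi^*g=dt^2+\cosh^2t\,h_t$. Write the shape operator of the slices as $\tanh t+a$. Then
\begin{equation}\label{E:ht}
 \p_th_t=2h_t(a\,\cdot,\cdot),\qquad \n^2\sinh t-\sinh t\cdot g=\cosh t\cdot a .
\end{equation}
Since $a=O(e^{-3t})$, the Riccati equation integrates, in a parallel frame, to
\begin{equation}\label{E:riccati}
 a(t)\cosh^2t=\int_t^\infty\big(W(\cdot,\p_t)\p_t+a^2\big)(t')\,\cosh^2t'\,dt'.
\end{equation}
In particular $\tr a\ge0$. The density $J=dv_{h_t}/dv_h$ satisfies $\p_t\log J=\tr a$, so it increases to $1$. We denote its mean value over $M$ by $\bar J(t)$.

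We call $T_0>0$ a \emph{collar level} if $\Phi$ maps $M\times[T_0,\infty)$ diffeomorphically onto $\{r\ge T_0\}$ and $r\circ\Phi=t$ there.

For any function $v$, the Ricci identity and the Einstein equation give
\begin{equation}\label{E:codazzi}
 d^\n(\n^2v-vg)=W(\cdot,\cdot)\n v .
\end{equation}
Recall that in dimension four $W(\cdot,\cdot)\xi=0$ for one vector $\xi\ne0$ implies $W=0$.

\subsection{The index formulas}

The \emph{renormalized volume} is
\[
 V(X)=\lim_{T\to\infty}\Big(\vol\{r\le T\}-|M|\int_0^T\cosh^3t\,dt\Big).
\]
This is the usual definition, because the subtracted term contains only odd powers of $\rho$. Fuchsian fillings have $V=0$. For any collar level $T$,
\begin{equation}\label{E:V}
 V(X)=\vol\{r\le T\}-|M|\int_0^T\cosh^3t\,dt-|M|\int_T^\infty(1-\bar J)\cosh^3t\,dt .
\end{equation}

Let $\eta(M)$ be the eta invariant of the odd signature operator on even forms. By \cite{hit} and \cite{an2},
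\[
\begin{aligned}
 12\pi^2\big(\sign(X)+\eta(M)\big)&=\int_X\big(|W^+|^2-|W^-|^2\big),\\
 8\pi^2\chi(X)&=\int_X\big(|W^+|^2+|W^-|^2\big)+6V(X).
\end{aligned}
\]
These two identities imply \eqref{E:anderson}.

\subsection{Half-spaces}

For a cooriented hyperplane $P\subset\HH^4$ let $d_P$ be the signed distance to $P$.

\begin{Lemma}\label{L:halfspaces}
Let $r$ be a $1$-Lipschitz function on $\HH^4$ which increases at unit speed along some ray from each point. Suppose that $\n^2\sinh r=\sinh r\cdot g$ on $\{r>T\}$, for some $T>0$. Then the components of $\{r>T\}$ are sets $\{d_P>T\}$, the corresponding half-spaces $\{d_P>0\}$ are disjoint, and $r=\max_Pd_P$. If $r\ge0$ everywhere, there are exactly two half-spaces, and they are opposite.
\end{Lemma}

\begin{proof}
On a component, $\sinh r$ is the restriction of a linear function on $\RR^{4,1}$. Since $|\n r|=1$, this gives $r=d_P$ for some $P$. The component is open and closed in $\{d_P>T\}$, so it is all of this set. Disjoint components have disjoint open balls at infinity, hence disjoint half-spaces. The Lipschitz condition gives $r\ge d_P$ for each $P$, with equality at $p$ if the ray from $p$ enters the component of $P$.

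The complement of the half-spaces is convex and contains each $P$. At an interior point of it we would have $r<0$. So if $r\ge0$, it is a single hyperplane, and each side of that hyperplane is one of the half-spaces.
\end{proof}

\section{A collar of uniform size}\label{S:collar}

The goal of this section is the following estimate. Its proof occupies Subsections~\ref{SS:ratio}--\ref{SS:endcollar}.

\begin{Proposition}\label{P:collar}
There are universal constants $T_0$ and $C$ with the following property. If $\inj(M)\ge1$, then $T_0$ is a collar level of every filling of $M$. On $\{r\ge T_0\}$ the injectivity radius of $g$ is at least $1$, and
\[
 |W|+|a|\le Ce^{-5r/2},\qquad 1-J\le Ce^{-5r},\qquad \tfrac12h\le h_r\le2h .
\]
\end{Proposition}

\subsection{The volume ratio}\label{SS:ratio}

We use a device of Dutta--Javaheri \cite{dj} and Li--Qing--Shi \cite{lqs}, which also underlies the Liouville theorems of \cite{cg,mwyz}. For $p\in X$ let $\theta(p)\le1$ be the limit, as $R\to\infty$, of the ratio of $\vol B(p,R)$ to the volume of an $R$-ball in $\HH^4$. Set
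\[
 w_p(x)=\lim_{t\to\infty}\exp\tfrac12\big(t-d(p,\Phi(x,t))\big).
\]
This is a positive Lipschitz function on $M$, and
\begin{equation}\label{E:w}
 \int_Mw_p^6\le2\pi^2\theta(p),\qquad -8\Delta w_p-6w_p\le6w_p^5\quad\text{weakly},
\end{equation}
cf.\ \cite{lqs} and \cite[\S\S3--5]{mwyz}, where $w_p/\sqrt2$ is used.

We recall the reason for the differential inequality. Let $\phi\ge w_p$ be smooth, with equality only at $x$, and let $\hat r$ be defined by $\hat h=\phi^4h$ as $r$ is by $h$. Then $\hat r(p)=0$. The sphere of large radius $T$ about $p$ touches $\{\hat r=T\}$ from inside, on the normal geodesic ending at $x$. Comparison of mean curvatures gives
\[
 3+R_{\hat h}(x)e^{-2T}+o(e^{-2T})\le3\coth T,
\]
that is, $R_{\hat h}(x)\le6$. So $w_p$ is a viscosity subsolution, and hence a weak one \cite{ish}.

\begin{Lemma}\label{L:bubble}
For each $\eps>0$ there is $K$ such that, if $\inj(M)\ge1$, $p=\Phi(x,t)$ and $Ke^{-t}\le1$, then
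\[
 \int_{B(x,Ke^{-t})}w_p^6\ >\ 2\pi^2(1-\eps).
\]
\end{Lemma}

\begin{proof}
Suppose that $\int_Bw_p^6\le2\pi^2(1-\eps)$, where $B=B(x,\varrho)$ and $\varrho\le1$. The sharp Sobolev inequality $8\int|\n\varphi|^2\ge6(2\pi^2)^{2/3}\|\varphi\|_6^2$ holds on $\HH^3$. Hence, for $\varphi$ supported in $B$,
\[
 6\int w_p^4\varphi^2\le8(1-\eps)^{2/3}\int|\n\varphi|^2 .
\]
Test \eqref{E:w} with $\zeta^2w_p^{2b-1}$, where $\zeta$ is a cutoff function and $b=b(\eps)>1$ is close to $1$. The last inequality, with $\varphi=\zeta w_p^b$, absorbs the nonlinear term. After rescaling $B$ to unit size, this bounds $\varrho^{1/2}w_p$ in $L^{6b}$ on the ball of half the radius. The rescaled potential $\varrho^2w_p^4$ is then bounded in $L^{3b/2}$, and Moser iteration gives $\varrho\,w_p(x)^2\le K'(\eps)$. Since $w_p(x)^2\ge e^t$, any $K>K'(\eps)$ has the required property.
\end{proof}

Thus $\theta(p)\to1$ as $r(p)\to\infty$, uniformly in $M$ and $X$. Pointed complete Einstein manifolds with $\Ric=-3g$ and $\theta(p)\to1$ converge smoothly to $\HH^4$, by \cite{an1} and the equality case of the Bishop--Gromov inequality, cf.\ \cite{lqs}. Therefore
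\begin{equation}\label{E:soft}
 |W|(p)\to0\quad\text{and}\quad\inj(p)\to\infty\qquad\text{uniformly as }r(p)\to\infty .
\end{equation}

\subsection{Decay of the Weyl tensor}

Fix a universal $T'>0$ such that $|W|\le1$ on $\{r\ge T'\}$. Let $m$ be the maximum of $e^{5r/2}|W|$ on this set. It is attained because $|W|=O(e^{-3r})$. Since $5/2>2$, a continuity argument in \eqref{E:riccati}, starting from $t=\infty$, gives universal constants $c_0$ and $C$ such that the following holds. As long as $t\ge T'$ and $me^{-5t/2}\le c_0$, there are no focal points and
\begin{equation}\label{E:abound}
 |a|\le Cme^{-5t/2},\qquad \tr a\le Cm^2e^{-5t}.
\end{equation}

We claim that $m$ is universally bounded. Otherwise there are fillings with $m_j\to\infty$, the maximum being attained at $p_j=\Phi(x_j,t_j)$, where $t_j=r(p_j)$. Then $t_j\to\infty$. So $\eps_j:=|W|(p_j)\to0$ and $(X_j,p_j)\to\HH^4$. On balls of any fixed radius $|W|=O(\eps_j)$. By elliptic estimates, a subsequence of $\eps_j^{-1}W$ converges smoothly to a nonzero, trace-free and divergence-free tensor $W_\infty$ on $\HH^4$.

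By \eqref{E:soft} and \eqref{E:abound}, $\Phi$ maps larger and larger balls about $(x_j,t_j)$ diffeomorphically onto balls about $p_j$. On these balls put
\[
 v_j=\frac{\sinh t}{\cosh t_j},\qquad \beta_j=\eps_j^{-1}(\n^2v_j-v_jg).
\]
By \eqref{E:ht} and \eqref{E:abound}, the $v_j$ subconverge in $C^1$ to a function $v$ with $\n^2v=vg$ and $|\n v|=v$. So $v=1/y$ in a suitable upper half-space model. The $\beta_j$ subconverge weakly to a symmetric tensor $\beta$, and by \eqref{E:codazzi} and \eqref{E:abound},
\[
 |\beta|\le Cy^{3/2},\qquad\tr\beta=0,\qquad\beta(\n v,\cdot)=0,\qquad d^\n\beta=W_\infty(\cdot,\cdot)\n v .
\]

The trace of the last equation shows that $\beta$ is divergence-free. Its right hand side has zero divergence, because $\n^2v=vg$. Commuting derivatives, we obtain $\Delta\beta+4\beta=0$. Let $\beta_{kl}$ be the components of $\beta$ in the horizontal orthonormal frame $y\p_k$. As $\beta$ is horizontal, $(\Delta\beta)_{kl}=\Delta\beta_{kl}-2\beta_{kl}$. So $\Delta\beta_{kl}+2\beta_{kl}=0$, which means that $\beta_{kl}/y$ is harmonic for the Euclidean metric.

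Now $|\beta_{kl}/y|\le Cy^{1/2}$. By odd reflection and Liouville's theorem, $\beta=0$. Hence $W_\infty=0$, a contradiction. The claim is proved.

\subsection{Proof of Proposition~\ref{P:collar}}\label{SS:endcollar}

The estimates follow from \eqref{E:ht}, \eqref{E:soft} and \eqref{E:abound}. It remains to see that the normal geodesics have no cut points at large $t$. There are no focal points there, so a cut point would have the form $\Phi(x,t)=\Phi(x',t)$ with $x\ne x'$. By \eqref{E:w} and Lemma~\ref{L:bubble} with $\eps=1/2$, the balls of radius $Ke^{-t}$ about $x$ and $x'$ intersect. So $(x,t)$ and $(x',t)$ are at $\Phi^*g$-distance at most $4K$. When $t$ exceeds a universal constant, $\Phi$ is injective on balls of this radius, by \eqref{E:soft}. \hfill$\square$

\subsection{A counting estimate}

Put $o_x=\Phi(x,T_0)$. The map $x\mapsto o_x$ is Lipschitz with a universal constant $c_1$. If the points $x_i$ are $1$-separated, the sets $\Phi\big(B(x_i,\frac12)\times[T_0,T_0+1]\big)$ are disjoint, have bounded diameter, and have volume bounded below. By the Bishop inequality, for every $p\in X$ and $\varrho>0$,
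\begin{equation}\label{E:count}
 \text{a $1$-separated subset of }\{x:\,d(p,o_x)\le\varrho\}\text{ has at most $C(\varrho)$ points.}
\end{equation}

\section{Unfolding a filling}\label{S:unfolding}

If $M$ is incompressible, a covering space of $X$ retracts to $M$. In this section we construct a substitute for that covering when $M$ only has large injectivity radius.

\subsection{The definition}

Let $T_0$ be a collar level and let $T>T_0+4$. For a point $p$ of a possibly incomplete Riemannian manifold, let $\tau(p)\in(0,4]$ be the supremum of the radii $\le4$ of compact closed balls about $p$. The function $\tau$ is $1$-Lipschitz.

\begin{Definition}
A \emph{$(T,D,\delta)$-unfolding} of $X$ consists of a local isometry $\pi:\hat X\to X$, an open set $\mathcal C\subset\hat X$ mapped bijectively onto $\{r>T_0\}$, and a map $F:\hat X\to M$ which is homotopic on $\mathcal C$ to $\Pi\circ\pi$. Let $\Sigma\subset\mathcal C$ be the lift of $\{r=T\}$, and let $\hat d$ be the distance to $\Sigma$. We require that
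\begin{enumerate}
\item the set $\{\hat d\le D,\ \tau\ge1/2\}$ is compact;
\item the set $Z=\{\hat d\le D,\ \tau<3\}$ has volume at most $\delta|M|$.
\end{enumerate}
\end{Definition}

\subsection{Existence}

\begin{Proposition}\label{P:unfold}
Let $T_0$ be as in Proposition~\ref{P:collar}. Given $T$, $D$ and $\delta>0$, there is $R$ such that every filling of a manifold with $\inj(M)\ge R$ has a $(T,D,\delta)$-unfolding.
\end{Proposition}

\begin{proof}
Set $D'=D+T+2c_1+5$. Constants $C$ in this proof depend only on $D'$. Let $\mathcal N$ be a maximal $1$-separated subset of $M$. Call $x,x'\in\mathcal N$ \emph{neighbors} if $d(o_x,o_{x'})\le3D'$. By \eqref{E:count}, each point has at most $C$ neighbors, so there are at most $C|M|$ pairs of neighbors.

Fix a large integer $k$. For some $\ell\in\{4,8,\dots,2^{k+1}\}$, at most $C|M|/k$ pairs of neighbors satisfy $\ell\le d_M(x,x')<2\ell$. Call both members of such a pair \emph{bad}, and all other points of $\mathcal N$ \emph{good}. Put
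\[
 \mathcal C_x=\Phi\big(B(x,2)\times(T_0,\infty)\big),\qquad
 \mathcal U_x=\begin{cases}\mathcal C_x\cup B(o_x,D'),&x\text{ good},\\ \mathcal C_x,&x\text{ bad}.\end{cases}
\]
If $\mathcal U_x$ meets $\mathcal U_{x'}$, then $x$ and $x'$ are neighbors. Moreover, either one of them is good or $d_M(x,x')<4$. In both cases
\begin{equation}\label{E:gap}
 d_M(x,x')\notin[\ell,2\ell).
\end{equation}

On the disjoint union of the $\mathcal U_x$, identify $(p,x)$ with $(p,x')$ when $d_M(x,x')<\ell$. By \eqref{E:gap} this relation is transitive. Let $\hat X$ be the quotient. Each $\mathcal U_x$ embeds in $\hat X$ as an open set, and the images of $\mathcal U_x$ and $\mathcal U_{x'}$ are disjoint if $d_M(x,x')\ge\ell$. So $\hat X$ is Hausdorff, and $\pi(p,x)=p$ is a local isometry with at most $C$ points in each fiber. The $\mathcal C_x$ glue to the required set $\mathcal C$.

Choose a partition of unity $\{\varphi_x\}$ on $\hat X$ subordinate to the $\mathcal U_x$. The points $x$ with $\varphi_x(p)>0$ are within distance $\ell$ of each other. If $R\ge2^{k+5}$, we can define $F(p)$ as their center of mass with weights $\varphi_x(p)$. On $\mathcal C$ the maps $F$ and $\Pi\circ\pi$ are within distance $\ell+2$, hence homotopic.

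Paths of length $<1/2$ lift from any point with $\tau\ge1/2$. Since the fibers of $\pi$ are finite, this gives (1). For (2), join a point $p$ with $\hat d(p)\le D$ to a point $\Phi(y,T)\in\Sigma$ by a path of length $<D+1$. Choose $x\in\mathcal N$ with $d_M(x,y)\le1$. The projection of the path and the closed $3$-ball about $\pi(p)$ lie in $B(o_x,D')$. If $x$ is good, uniqueness of lifts shows that $p\in\mathcal U_x$ and $\tau(p)\ge3$. So $\pi(Z)$ lies in the union of the balls $B(o_x,D')$ with $x$ bad. Hence $\vol Z\le C|M|/k$, and we take $k\ge C/\delta$.
\end{proof}

\section{The volume estimate}\label{S:volume}

This section is devoted to the following inequality. We write $T_1=T_0+4$.

\begin{Proposition}\label{P:volume}
Let $0<t_0<T_1<T$, $D\ge T+3$ and $0\le\delta\le1$. If $X$ has a $(T,D,\delta)$-unfolding, then
\begin{multline*}
 \frac{V(X)}{|M|}\ \ge\ \int_{T_1}^T(1-\bar J)^2\cosh^3t\,dt-\int_0^{t_0}\cosh^3t\,dt\\
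 -\int_T^\infty(1-\bar J)\cosh^3t\,dt-C\,(D^{-1}+\delta),
\end{multline*}
where $C$ depends only on $T$ and $t_0$.
\end{Proposition}

In this section $C$ always denotes such a constant, and $\eps=D^{-1}+\delta$.

\subsection{A consequence of Perelman's theorem}

Let $\|S\|$ denote simplicial volume and $v_3$ the volume of the regular ideal tetrahedron, so that $v_3\|M\|=|M|$. Perelman's work implies that a closed oriented three-manifold $S$ with scalar curvature $R_S\ge-6c$, for a constant $c\ge0$, satisfies $c^{3/2}|S|\ge v_3\|S\|$, cf.\ \cite[\S3]{ast}.

\begin{Lemma}\label{L:perelman}
Let $S$ be a closed oriented Riemannian three-manifold with a map to $M$ taking $[S]$ to $[M]$. Suppose that $R_S-\Delta U/U\ge-6q$, where $U>0$ is smooth and $q\ge0$ is a bounded function. Then $\int_Sq^{3/2}\ge|M|$.
\end{Lemma}

\begin{proof}
On a component $S'$ we have $\int|\n\varphi|^2\ge-\int\varphi^2\Delta U/U$ for all $\varphi$. Hence
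\[
 \int_{S'}\big(8|\n\varphi|^2+R_S\varphi^2\big)\ge-6\,\|q\|_{L^{3/2}(S')}\|\varphi\|_6^2 .
\]
So the unit volume Yamabe metric of $S'$ has scalar curvature at least $-6\|q\|_{L^{3/2}(S')}$. Perelman's inequality gives $\int_{S'}q^{3/2}\ge v_3\|S'\|$. Now sum over the components and use $\|S\|\ge\|M\|$.
\end{proof}

\subsection{The variational problem}

Let $\mathcal C_T\subset\mathcal C$ be the lift of $\{r>T\}$. Choose a smooth function $\tilde\tau$ which differs by less than $1/4$ from $\min(\tau,D-\hat d)$, satisfies $|\n\tilde\tau|\le2$, and has $1$ as a regular value. The set $\Omega=\{\tilde\tau>1\}\setminus\mathcal C_T$ is relatively compact. Fix a smooth function $\psi_0\ge0$ on $(1,\infty)$ which equals $6/(s-1)$ near $s=1$ and vanishes for $s\ge3/2$. Then $\psi=\psi_0(\tilde\tau)$ satisfies
\begin{equation}\label{E:psi}
 |\n\psi|\le\tfrac13\psi^2+C_0\mathbf 1_{\supp\psi},
\end{equation}
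with $C_0$ universal. Note that $\psi=0$ on the part $\{T_1\le r\le T\}$ of $\mathcal C$.

For $t\in[t_0,T)$ set $H=3\tanh t$, and for $E\subset\Omega$ define
\[
 \mathcal F_H(E)=\operatorname{Per}(E\cup\mathcal C_T)+\int_E(H+\psi).
\]
The mean curvature of $\Sigma$ is at least $3\tanh T>H$, and $\psi\to\infty$ at the rest of $\p\Omega$. By the existence and regularity theory of $\mu$-bubbles, cf.\ \cite{gro} and \cite[\S3]{cl}, there is a minimizer $E_t$, bounded by $\Sigma$ and a smooth closed hypersurface $S_t$ in the interior of $\Omega$. Thus $F_*[S_t]=[M]$.

Let $\nu$ be the unit normal of $S_t$ pointing into $E_t$, and $A$ its shape operator. Then $\tr A=H+\psi$, and the second variation of $\mathcal F_H$ is $\int\varphi L\varphi$, where
\[
 L=-\Delta+3-|A|^2-\p_\nu\psi .
\]

\subsection{Two comparison arguments}

\begin{Lemma}\label{L:defect}
We have $|S_t\cap\supp\psi|\le C\eps|M|$.
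\end{Lemma}

\begin{proof}
Comparison with the empty set gives $\vol E_t\le|\Sigma|/H\le C|M|$. The function $\zeta=\min\{1,\max(2\hat d/D,\,3-\tau)\}$ is $0$ on $\Sigma$ and $1$ on $\supp\psi$, and $|\n\zeta|\le2/D+\mathbf 1_Z$. Comparison with $E_t\cap\{\zeta<c\}$ gives $|S_t\cap\supp\psi|\le|E_t\cap\{\zeta=c\}|$ for almost every $c\in(0,1)$. Integrate in $c$ and use the coarea formula.
\end{proof}

\begin{Lemma}\label{L:embed}
We have $\vol E_t\le\vol\{r\le T\}$.
\end{Lemma}

\begin{proof}
On $\pi^{-1}\{r>T\}$ the unit field $\n(r\circ\pi)$ has positive divergence. By the divergence theorem, removing from $E_t$ its part over $\{r>T'\}$, for generic $T'>T$, does not increase the perimeter. Since $H+\psi>0$, that part is empty. So $\pi(E_t)\subset\{r\le T\}$.

Let $E'$ be the set of points of $E_t$ which share their fiber with no other point of $E_t$. Over a small ball of $X$, the set $E_t\cup\mathcal C_T$ lies in finitely many sheets. It is described there by a function of bounded variation whose values are sets of sheets. Its perimeter is the integral, over the jump set, of the cardinality of the symmetric difference of the two values. Passing to $E'$ replaces every value which is not a singleton by the empty set. This does not increase the cardinality of any symmetric difference. Hence
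\[
 \mathcal F_H(E')\le\mathcal F_H(E_t)-H\vol(E_t\setminus E'),
\]
and $\pi$ is injective on $E_t$ up to a null set.
\end{proof}

\subsection{The speed of the sweep}

The function $\mathcal E(H)=\min\mathcal F_H$ is a minimum of nondecreasing affine functions. It is therefore concave and nondecreasing, and $\vol E_t$ is a supergradient of it. Put
\[
 I(t)=|M|\cosh^3t,\qquad\kappa(t)=\max\big(0,\,1-|S_t|/I(t)\big).
\]

\begin{Lemma}\label{L:speed}
If $\mathcal E$ is twice differentiable at $H=3\tanh t$, then
\[
 -\mathcal E''(H)\,\frac{dH}{dt}\ \ge\ (1+\kappa^2)\,I-C\eps|M| .
\]
\end{Lemma}

\begin{proof}
Move $S_t$ by $\sigma\varphi\nu$ and use the resulting set as a competitor for $\mathcal F_{H+\sigma}$. The terms of order $\sigma^2$ give
\[
 \mathcal E''(H)\le\int_{S_t}(\varphi L\varphi-2\varphi)\qquad\text{for all }\varphi .
\]
Taking large multiples of a first eigenfunction, we see that $L$ is positive definite on each component. So $Lu=1$ has a solution $u>0$, and $-\mathcal E''\ge\int u$. Set $s=\cosh^{-2}t$ and $U=3su$. Since $dH/dt=3s$, we must estimate $\int U$ from below. Let $U_1=\max(U,1)$ and $z=1-1/U_1\in[0,1)$.

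The Gauss equation reads $R_{S_t}=-6+(H+\psi)^2-|A|^2$. When it is combined with $LU=3s$, the term $|A|^2$ cancels. Using \eqref{E:psi} and $H^2=9-9s$, we get
\[
 R_{S_t}-\frac{\Delta U}{U}=-9+(H+\psi)^2+\p_\nu\psi+\frac{3s}{U}
 \ \ge\ -6s\Big(1+\frac z2\Big)-C_0\mathbf 1_{\supp\psi}.
\]
We have $(1+z/2)^{3/2}\le1+z=2-1/U_1$. So Lemmas~\ref{L:perelman} and \ref{L:defect} give
\begin{equation}\label{E:key}
 \int_{S_t}\Big(2-\frac1{U_1}\Big)\ \ge\ I-C\eps|M| .
\end{equation}
The inequality $U_1+(1+\kappa)^2/U_1\ge2(1+\kappa)$ can be written as
\[
 U_1\ge(1+\kappa)^2(2-1/U_1)-2\kappa(1+\kappa).
\]
Integrate it, using \eqref{E:key} and $\kappa|S_t|=\kappa(1-\kappa)I$. The result is
\[
 \int_{S_t}U_1\ge(1+\kappa^2+2\kappa^3)\,I-C\eps|M| .
\]

It remains to replace $U_1$ by $U$. By \eqref{E:psi} and $|A|^2\ge(H+\psi)^2/3$, the potential of $L$ is at most $3s+C_0\mathbf 1_{\supp\psi}$. Hence, on $\{U<1\}$,
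\[
 \Delta U\le-3s(1-U)+C_0\mathbf 1_{\supp\psi}.
\]
For a regular value $c<1$ we have $\int_{\{U<c\}}\Delta U\ge0$. Letting $c\to1$ and using Lemma~\ref{L:defect}, we obtain $\int(U_1-U)\le C\eps|M|$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:volume}}

A concave function is twice differentiable almost everywhere, and the singular part of its second derivative is nonpositive. So Lemma~\ref{L:speed} gives, for every $t\in[t_0,T)$,
\begin{equation}\label{E:Et}
 \vol E_t\ \ge\ \int_t^T(1+\kappa^2)\,I\,dt'-C\eps|M| .
\end{equation}
For $t\ge T_1$, compare $E_t$ with the subset $\{t<r\le T\}$ of $\mathcal C$. Since $J\le1$,
\[
 |S_t|+H\vol E_t\ \le\ \bar J(t)I(t)+H\int_t^TI\,dt' .
\]
Together with \eqref{E:Et} this yields $\kappa\ge1-\bar J-C\eps$, and so $\kappa^2\ge(1-\bar J)^2-C\eps$ on $[T_1,T)$. Insert this in \eqref{E:Et} with $t=t_0$, and apply Lemma~\ref{L:embed} and \eqref{E:V}. \hfill$\square$

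\section{The Hitchin--Thorpe inequality}\label{S:HT}

We apply Proposition~\ref{P:volume} first to a covering space and then to the unfolding of Section~\ref{S:unfolding}.

\subsection{Incompressible boundary}

\begin{Theorem}\label{T:incompressible}
Let $X$ be a filling of $M$ such that the fundamental group of each component of $M$ injects into $\pi_1(X)$. Then
\[
 V(X)\ge0\qquad\text{and}\qquad 2\chi(X)\ge3\,|\sign(X)+\eta(M)| .
\]
Equality holds in either inequality if and only if $X$ is Fuchsian.
\end{Theorem}

\begin{proof}
Let $T_0$ be any collar level. Let $\hat X$ be the disjoint union of the coverings of $X$ associated with the components of $M$. It is complete and, as these components are aspherical, it has a map $F$ to $M$ of the required kind. So $\hat X$ is a $(T,D,0)$-unfolding for all $T$ and $D$. Letting $D\to\infty$, and then $t_0\to0$ and $T\to\infty$, we get
\[
 V(X)\ge|M|\int_{T_1}^\infty(1-\bar J)^2\cosh^3t\,dt\ge0 .
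\]
The second inequality follows from \eqref{E:anderson}.

Equality in either one forces $V=0$. Then $J=1$ for $t\ge T_1$, and $a=0$ there by the trace of \eqref{E:riccati}. So $g$ is hyperbolic near infinity, and everywhere by analyticity. Apply Lemma~\ref{L:halfspaces} on the universal cover. It shows that $\{r>0\}$ is $M\times(0,\infty)$ with the metric $dt^2+\cosh^2t\,h$. Hence $\vol\{r\le0\}=V=0$, so $r\ge0$, and $X$ is Fuchsian by the last assertion of that lemma. Conversely, a Fuchsian filling has $V=0$ and $W=0$, so both are equalities.
\end{proof}

For example, a filling with incompressible boundary and $\chi(X)\le0$ is Fuchsian. If $N$ is hyperbolic and $k\ge1$, then $(N\times[0,1])\,\#\,k\,\mathbb{CP}^2$ carries no Einstein metric with hyperbolic conformal infinity.

\subsection{Arbitrary fillings}

From now on $T_0$ is the universal constant of Proposition~\ref{P:collar}.

\begin{Theorem}\label{T:large}
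For every $\eps>0$ there is $R$ such that, if $\inj(M)\ge R$, then every filling $X$ of $M$ satisfies
\[
 \frac{V(X)}{|M|}\ \ge\ \int_{T_1}^\infty(1-\bar J)^2\cosh^3t\,dt-\eps .
\]
In particular, $2\chi(X)\ge3\,|\sign(X)+\eta(M)|-\eps|M|$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{P:collar}, $\int_T^\infty(1-\bar J)\cosh^3t\,dt\le Ce^{-2T}$ with $C$ universal. In Proposition~\ref{P:volume} choose first $T$ and $t_0$, and then $D$ and $\delta$. Finally take $R$ from Proposition~\ref{P:unfold}.
\end{proof}

\begin{Remark}
If $M$ is the orientation cover of a non-orientable hyperbolic manifold, it has a Fuchsian filling, with $V=0$. So a large injectivity radius alone does not force $V>0$.
\end{Remark}

\section{Fillings of small renormalized volume}\label{S:small}

In this section we describe the fillings for which Theorem~\ref{T:large} is nearly sharp, and then prove the main theorem. By a \emph{chart} of a connected manifold $M$ we mean a Riemannian covering $\HH^3\to M$. We fix an origin $0\in\HH^3$.

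\begin{Proposition}\label{P:pairing}
Let $M_j$ be connected with $\inj(M_j)\to\infty$, and let $X_j$ be fillings with $\limsup V(X_j)/|M_j|\le0$. Then there are measurable maps $\iota_j:M_j\to M_j$ and sets $G_j\subset M_j$, with $|G_j|/|M_j|\to1$, which have the following property. Let $\pp_j$ be orientation-preserving charts with $d(\pp_j(0),G_j)$ bounded. Then every subsequence has a further subsequence along which
\[
 d(\iota_j\circ\pp_j,\ \qq_j)\to0\quad\text{almost everywhere on }\HH^3,
\]
for some orientation-reversing charts $\qq_j$.
\end{Proposition}

The proof is given in Subsections~\ref{SS:typical}--\ref{SS:endpairing}.

\subsection{Typical points}\label{SS:typical}

Let $m_j$ be measures on $X_j$ of total mass $o(|M_j|)$. By \eqref{E:count} and Fubini's theorem,
\[
 \int_{M_j}m_j\big(B(o_x,\varrho)\big)\,dx\le C(\varrho)\,m_j(X_j).
\]
So there are sets $G_j$ with $|G_j|/|M_j|\to1$ such that, for each $\varrho$, $m_j(B(o_x,\varrho))\to0$ uniformly for $x\in G_j$. We call a sequence $x_j\in G_j$ \emph{typical}.

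Put $T_2=T_1+1$. By Theorem~\ref{T:large} and the monotonicity of $\bar J$, we have $\bar J_j(T_2)\to1$. By \eqref{E:riccati},
\[
 -\log J(x,T_2)=\int_{T_2}^\infty|a|^2\cosh^2t\,(\tanh t-\tanh T_2)\,dt .
\]
Together with the bound $|a|\le Ce^{-5t/2}$, this shows that the measure $|a|^2dv_g$ on $\{r>T_2\}$ has mass $o(|M_j|)$. For the moment we take it as $m_j$.

\subsection{The limit at a typical point}\label{SS:limit}

Let $x_j$ be typical. By Proposition~\ref{P:collar} the spaces $(X_j,o_{x_j})$ do not collapse. By Cheeger--Naber \cite{cn}, a subsequence converges to a complete oriented Einstein orbifold $Y$ with isolated singularities, smoothly away from the singular points.

The functions $r$ subconverge to a function $r$ on $Y$. On $\{r>T_2\}$ the space $Y$ is smooth, the convergence of $r$ is in $C^1$, and $\n^2\sinh r=\sinh r\cdot g$ by \eqref{E:ht}. By \eqref{E:codazzi} and analyticity, $W=0$ on the regular part of $Y$, which is connected. So $Y=\HH^4/\Lambda$ for a discrete group $\Lambda$, and Lemma~\ref{L:halfspaces} applies to the lift of $r$.

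Let $\pp_j$ be orientation-preserving charts for which $d(o_{\pp_j(0)},o_{x_j})$ is bounded. Consider the maps
\[
 \Psi_j(y,t)=\Phi(\pp_j(y),t),\qquad (y,t)\in\HH^3\times(T_2,\infty),
\]
and give their domain the metric $dt^2+\cosh^2t\,g_{\HH^3}$. They are uniformly locally bi-Lipschitz. By \eqref{E:ht} and the choice of $m_j$, the metrics $\Psi_j^*g$ converge in measure on compact sets to the metric of the domain. A subsequential limit $\Psi$ and its local inverses are therefore $1$-Lipschitz, so $\Psi$ is a local isometry. It is injective, because $\Phi$ is a diffeomorphism on the collar and $\inj(M_j)\to\infty$.

Thus $\Psi$ is an isometry onto a component of $\{r>T_2\}$. This component is simply connected, so the corresponding half-space has trivial stabilizer in $\Lambda$. Hence $\Psi$ extends to an orbifold covering
\[
 \Psi:\ \HH^4=\HH^3\times\RR\longrightarrow Y
\]
which is injective on $\{t>0\}$, and $r\circ\Psi=t$ there.

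\subsection{The region $r\le0$}

Take $\pp_j(0)=x_j$. From a point $\Psi(y,t)$ with $t>0$ there is only one ray along which $r$ increases at unit speed. So $p_j\to\Psi(y,t)$ implies $d(\Pi(p_j),\pp_j(y))\to0$. It follows that
\[
 \liminf\ \vol\big\{p:\ 0<r(p)<T_2,\ \Pi(p)\in B(x_j,1)\big\}\ \ge\ |B(0,1)|\int_0^{T_2}\cosh^3t\,dt .
\]
This holds for every typical sequence, hence uniformly on $G_j$. Integrating over $x_j\in G_j$, we get
\[
 \vol\{0<r<T_2\}\ge(1-o(1))\,|M_j|\int_0^{T_2}\cosh^3t\,dt .
\]
Now use \eqref{E:V} with $T=T_2$. Its last term is $o(|M_j|)$ by dominated convergence. The hypothesis on $V(X_j)$ therefore gives $\vol\{r\le0\}=o(|M_j|)$.

\subsection{Proof of Proposition~\ref{P:pairing}}\label{SS:endpairing}

Add the volume measure of $\{r\le0\}$ to $m_j$, and shrink $G_j$ accordingly. Then $r\ge0$ in the limit at every typical sequence. By Lemma~\ref{L:halfspaces}, $r\circ\Psi=|t|$ on all of $\HH^4$.

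Put $T_3=T_2+1$. We define $\iota_j$ by following the normal geodesic through to the other side:
\[
 \iota_j(x)=\Pi\big(\Phi(x,-T_3)\big).
\]
Let $\pp_j$ be as in the proposition. For all but countably many $y$, the geodesic $\Psi(y,\cdot)$ misses the singular points. Since $\n r$ converges on $\{r>T_2\}$, for such $y$ we have
\[
 \Phi(\pp_j(y),-T_3)\to\Psi(y,-T_3).
\]

The points $\Psi(y,-T_3)$ lie in one component of $\{r>T_2\}$. By Subsection~\ref{SS:limit}, this component is parametrized by a limit map $\Psi'$ obtained from orientation-preserving charts $\pp_j'$. So $\Psi(y,-t)=\Psi'(\iota(y),t)$ for $t>T_2$, where $\iota$ is an isometry of $\HH^3$. The maps $\Psi$ and $\Psi'$ induce the same orientation on $Y$, and $t\mapsto-t$ reverses orientation. Hence so does $\iota$, and $\qq_j=\pp_j'\circ\iota$ has the required property. \hfill$\square$

\subsection{The main theorem}

We shall contradict Proposition~\ref{P:pairing} by means of an eigenfunction. The covers we need are supplied by the next statement, which is proved in the appendix.

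\begin{Proposition}\label{P:covers}
Let $N$ be a closed connected oriented hyperbolic three-manifold. There are finite covers $M_j\to M_0\to N$ with $\inj(M_j)\to\infty$, and a complex function $f$ on $M_0$ with $-\Delta f=\lambda f$, such that
\begin{enumerate}
\item for some neighborhood of $\lambda$ independent of $j$, the corresponding spectral subspace of $-\Delta$ on $M_j$ is spanned by the pull-backs of $f$ and $\bar f$;
\item regarding $f$ as a function on $\HH^3$, no orientation-reversing isometry $\iota$ satisfies $f\circ\iota\in\operatorname{span}(f,\bar f)$.
\end{enumerate}
\end{Proposition}

\begin{Theorem}\label{T:main}
Let $N$ be a closed connected oriented hyperbolic three-manifold. There are a constant $c>0$ and finite covers $M_j$ of $N$, with $|M_j|\to\infty$, such that every filling $X$ of every $M_j$ satisfies
\[
 V(X)\ \ge\ c\,|M_j|
\]
and
\[
 2\chi(X)\ \ge\ 3\,|\sign(X)+\eta(M_j)|+\frac{3c}{2\pi^2}\,|M_j| .
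\]
In particular, the Fuchsian filling of $M_j\sqcup\overline{M_j}$ has strictly smaller renormalized volume than any disjoint union of fillings of $M_j$ and $\overline{M_j}$.
\end{Theorem}

\begin{proof}
Take the covers of Proposition~\ref{P:covers}. We show that the first inequality holds for some $c>0$ after finitely many $M_j$ are discarded. The second then follows from \eqref{E:anderson}. If the claim fails, a subsequence has fillings to which Proposition~\ref{P:pairing} applies. Set $f_j=f\circ\iota_j$. These functions are uniformly bounded.

Fix an orientation-preserving chart $\pp_0$ of $M_0$. Given $x_j\in G_j$, lift it to charts $\pp_j$ of $M_j$ with $d(\pp_j(0),x_j)\le\operatorname{diam}M_0$. The projections of the $\qq_j$ to $M_0$ subconverge to $\pp_0\circ\iota$, for an orientation-reversing isometry $\iota$. So, along a subsequence,
\begin{equation}\label{E:fj}
 f_j\circ\pp_j\to f\circ\iota\quad\text{boundedly and almost everywhere on }\HH^3 .
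\end{equation}
The limit is a bounded eigenfunction with eigenvalue $\lambda$. The heat kernel of $\HH^3$ is integrable, so $(e^{\Delta}-e^{-\lambda})f_j\to0$ in $L^2(B(x_j,1))$. Since $x_j\in G_j$ was arbitrary, averaging gives
\[
 \int_{M_j}\big|(e^{\Delta}-e^{-\lambda})f_j\big|^2=o(|M_j|).
\]
By Proposition~\ref{P:covers}(1), after passing to a subsequence there is $f'\in\operatorname{span}(f,\bar f)$ with $\int_{M_j}|f_j-f'|^2=o(|M_j|)$.

Averaging once more, we can choose $x_j\in G_j$ so that $f_j-f'\to0$ in $L^2(B(x_j,\varrho))$ for every $\varrho$. For this choice \eqref{E:fj} gives $f\circ\iota=f'$. This contradicts Proposition~\ref{P:covers}(2).
\end{proof}

\appendix

\section{Construction of the covers}

Here we prove Proposition~\ref{P:covers}. Lattices are taken in the full isometry group of $\HH^3$. We identify a first cohomology class of a finite cover of $N$ with the lift to $\HH^3$ of its harmonic representative.

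By the Borel density theorem, a closed subgroup containing a cocompact lattice is either a lattice or contains all orientation-preserving isometries. So if a smooth $1$-form $\alpha\ne0$ is invariant under a cocompact lattice, the group
\[
 G(\alpha)=\{\iota:\ \iota^*\alpha=\pm\alpha\}
\]
is a lattice. We also recall that a lattice is contained in only finitely many lattices \cite{wang}.

\subsection{An asymmetric cohomology class}

\begin{Lemma}\label{L:alpha}
There are a subgroup $\Gamma$ of finite index in $\pi_1(N)$ and a primitive class $\alpha\in H^1(\Gamma;\ZZ)$ such that $G(\alpha)$ preserves orientation.
\end{Lemma}

\begin{proof}
By Agol's theorem \cite{agol}, $\pi_1(N)$ is virtually compact special, and a subgroup $\Gamma_1$ of finite index carries a class $\alpha_0\ne0$. We may assume that $\Gamma_1$ is normal in $G(\alpha_0)$. By Zariski density there is a primitive $\gamma\in\Gamma_1$ whose squared trace is not real. Conjugation by an orientation-reversing isometry replaces the squared trace by its complex conjugate. So the elements $\iota\gamma\iota^{-1}$, with $\iota\in G(\alpha_0)$ reversing orientation, represent finitely many closed geodesics of $\HH^3/\Gamma_1$, all different from that of $\gamma$.

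Kill sufficiently divisible powers of the elements representing these geodesics. By Wise's malnormal special quotient theorem \cite{agm2}, the quotient of $\Gamma_1$ is hyperbolic and virtually special. The image of $\gamma$ has infinite order \cite[\S4]{agm1}, so a subgroup of finite index retracts onto the group generated by a power of it \cite{hw}. This gives a class $\alpha_1$ on a finite cover, with nonzero period along the axis of $\gamma$ and zero period along the axis of each $\iota\gamma\iota^{-1}$. Hence $G(\alpha_0)\cap G(\alpha_1)$ preserves orientation.

Let $\Gamma$ be a subgroup of finite index carrying both classes. The lattices containing $\Gamma$ contain only finitely many orientation-reversing cosets $\Gamma\iota$. For each of them, the equations $\iota^*\alpha=\alpha$ and $\iota^*\alpha=-\alpha$ define proper subspaces of $H^1(\Gamma;\RR)$. Choose a primitive integral class outside all these subspaces.
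\end{proof}

\subsection{A uniform spectral gap}

The adjoint representation of $\Gamma$ is defined over a number field. Restriction of scalars embeds $\Gamma$ in some $GL_d(\ZZ[1/q])$, with semisimple Zariski closure. For primes $p\nmid q$ let $\Gamma(p)$ be the kernel of reduction modulo $p$. These subgroups are normal, and a nontrivial element lies in only finitely many of them. So $\inj(\HH^3/\Gamma(p))\to\infty$. By \cite[Theorem~1]{sv}, the Cayley graphs of $\Gamma/\Gamma(p)$ with respect to fixed generators of $\Gamma$ are expanders.

In particular, the abelianizations of these groups have bounded order. Their characters therefore generate a finite group $\Xi$ of characters of $\Gamma$.

Let $\omega$ be an irreducible representation of $\Gamma/\Gamma(p)$ of dimension at least two, and let $\xi$ be any unitary character of $\Gamma$. Suppose that the generators move a unit vector $v$ of $\omega\otimes\xi$ by at most $\eps$. Then they move the trace-free part of $v\otimes v^*$ by at most $2\eps$. This endomorphism has norm at least $1/\sqrt2$. By Schur's lemma, the trace-free endomorphisms form a representation of $\Gamma/\Gamma(p)$ without invariant vectors. Expansion thus bounds $\eps$ from below. By \cite{sun}, the spectrum of $-\Delta$ on $\HH^3/\Gamma$ twisted by $\omega\otimes\xi$ is bounded below by a positive constant independent of $p$, $\omega$ and $\xi$.

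\subsection{Proof of Proposition~\ref{P:covers}}

For small $\vartheta$, the lowest eigenvalue $\lambda(\vartheta)$ of $-\Delta$ twisted by the character $e^{i\vartheta\alpha}$ is simple. It is an even analytic function of $\vartheta$, with $\lambda(0)=0$ and $\lambda''(0)>0$. Its eigenfunction on $\HH^3$ is
\[
 f_\vartheta=\phi_\vartheta\exp\Big(i\vartheta\int\alpha\Big),
\]
where $\phi_\vartheta$ is $\Gamma$-invariant and close to $1$. By compactness, all the other eigenvalues for the characters $\xi e^{i\vartheta\alpha}$, with $\xi\in\Xi$ and $\vartheta\in\RR$, are bounded away from zero.

Let $n$ be a large multiple of the order of $\Xi$, and put $\Gamma_0=\alpha^{-1}(n\ZZ)$. With $p_j$ running over the primes not dividing $q$, set
\[
 M_0=\HH^3/\Gamma_0,\qquad M_j=\HH^3/\big(\Gamma_0\cap\Gamma(p_j)\big),\qquad f=f_{2\pi/n}.
\]
Every irreducible representation of the deck group of $M_j\to\HH^3/\Gamma$ has the form $\omega\otimes e^{2\pi ik\alpha/n}$, with $\omega$ an irreducible representation of $\Gamma/\Gamma(p_j)$. The one-dimensional ones have order dividing $n$, and each occurs once in the regular representation. So below a threshold independent of $j$ and $n$, the only eigenfunctions on $M_j$ are those spanned by the $f_{2\pi k/n}$. For large $n$ this proves (1).

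For (2), let $G$ be the closed group of isometries preserving the real span of $\operatorname{Re}f$ and $\operatorname{Im}f$. It contains $\Gamma$. It preserves the supremum norm, so it acts on this plane through a compact group containing the rotation by $2\pi/n$. Hence each element of $G$ takes $f$ to a multiple of $f$ or of $\bar f$. It therefore preserves up to sign the closed form $\operatorname{Im}(df/f)$, whose class is $2\pi\alpha/n$. So $G$ is a lattice. On a finite cover whose fundamental group is normal in $G$, the group $G$ preserves the class $\alpha$ up to sign, and hence also its harmonic representative. Thus $G\subset G(\alpha)$, and (2) follows from Lemma~\ref{L:alpha}. \hfill$\square$

\end{document}
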